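\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ms}{\mathbf{M}_1^{\alpha,s}}
\newcommand{\Ai}{\mathbf{A}_\infty}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Good-$\lambda$ and Muckenhoupt--Wheeden type bounds with cancellation for quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted gradient bounds for $p$-Laplace type equations with measure data are known in terms of the fractional maximal function of the total variation of the datum. They are shown here to hold with a smaller maximal function, in which the datum is tested only against functions that vanish on the boundary and are bounded in $C^\alpha\cap W^{1,s}$, for some $\alpha>0$ and $s>p$. The result covers all $1<p<\infty$ and needs no additional hypothesis. It takes account of cancellation and of mass lying near the boundary, includes data in divergence form, and is reversible in $L^q$ for $q\geq p$. For $p\leq n$, an example shows that no $\alpha>0$ can serve for all ellipticity constants.
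\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article deals with global weighted gradient bounds for the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{rcl}
-\dv(A(x,\nabla u))&=&\mu\quad\text{in }\Om,\\
u&=&0\quad\text{on }\partial\Om,
\end{array}\right.
\end{equation}
in a bounded open set $\Om\subset\RR^n$, $n\geq2$. The Muckenhoupt--Wheeden type bounds available for \eqref{eq} depend on a measure $\mu$ only through $|\mu|$. Our goal is to replace them by bounds that also register the cancellation in $\mu$ and its distance from $\partial\Om$.

We fix $1<p<\infty$ and write $p'=p/(p-1)$. The vector field $A(x,\xi)$ is of Carath\'eodory type and of class $C^1$ in $\xi\neq0$. For a.e.\ $x$, all $\xi\neq0$ and all $\eta$, it obeys
\begin{equation}\label{c1}
|A(x,\xi)|\leq\Lambda|\xi|^{p-1},\qquad|\nabla_\xi A(x,\xi)|\leq\Lambda|\xi|^{p-2},
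\end{equation}
\begin{equation}\label{c2}
\langle\nabla_\xi A(x,\xi)\eta,\eta\rangle\geq\Lambda^{-1}|\xi|^{p-2}|\eta|^2.
\end{equation}
The assumptions on the coefficients and the domain are those of Nguyen and Phuc \cite{NP1}.

\begin{definition}
With $\overline A_B(\xi)=\fint_BA(x,\xi)dx$, set
\[
[A]_{R_0}=\sup_B\fint_B\sup_{\xi\neq0}\frac{|A(x,\xi)-\overline A_B(\xi)|}{|\xi|^{p-1}}\,dx,
\]
where $B$ runs over all balls of radius at most $R_0$.
\end{definition}

\begin{definition}
The set $\Om$ is $(\delta,R_0)$-Reifenberg flat if to each $x\in\partial\Om$ and $0<r\leq R_0$ there corresponds a unit vector $e$ with
\[
\{y\in B_r(x):(y-x)\cdot e>\delta r\}\subset\Om\cap B_r(x)\subset\{y:(y-x)\cdot e>-\delta r\}.
\]
\end{definition}

By a \emph{solution} of \eqref{eq} we mean either a weak solution $u\in W^{1,p}_0(\Om)$ with $\mu\in W^{-1,p'}(\Om)$, or a renormalized solution \cite{DMOP} with a finite signed measure $\mu$. Let $T_k(t)=\max\{-k,\min\{t,k\}\}$. Of a renormalized solution we use only that $T_k(u)\in W^{1,p}_0(\Om)$, that $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$ with $|\nabla u|^{p-1}\in L^1(\Om)$, and that $\mu_k=-\dv(A(x,\nabla T_k(u)))$ are measures converging narrowly to $\mu$. Solutions and measures are extended by zero outside $\Om$.

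A weight $w$ belongs to $\Ai$ if $w(E)\leq C(|E|/|B|)^\nu w(B)$ for all balls $B$ and measurable $E\subset B$. We write $[w]_{\Ai}$ for the pair of positive constants $(C,\nu)$. Let $\M$ be the Hardy--Littlewood maximal operator and $\M_1(\mu)(x)=\sup_{r>0}r^{1-n}|\mu|(B_r(x))$. If $\Om$ is flat enough and $[A]_{R_0}$ is small, then
\begin{equation}\label{old}
\int_\Om\Phi(|\nabla u|)\,w\,dx\leq C\int_\Om\Phi\big([\M_1(\mu)]^{\frac1{p-1}}\big)\,w\,dx
\end{equation}
for $w\in\Ai$ and $\Phi$ of moderate growth. This nonlinear form of the inequality of Muckenhoupt and Wheeden \cite{MW} is the main theorem of \cite{NP1}, where $\frac{3n-2}{2n-1}<p\leq2-\frac1n$. For powers $\Phi$, the range $2-\frac1n<p\leq n$ is due to Phuc \cite{Ph}, after the work of Mingione \cite{Mi}, and the range $1<p\leq\frac{3n-2}{2n-1}$ was settled in \cite{NP2}. Later extensions, such as \cite{BLY}, enlarge the class of operators and keep $\M_1(\mu)$.

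We shall replace $\M_1$ by a variant of the grand maximal function of Fefferman and Stein \cite{FS}. Below, $[\varphi]_\alpha$ is the $\alpha$-H\"older seminorm on $\RR^n$.

\begin{definition}
Let $0<\alpha\leq1$, $1<s<\infty$, and let $\mu$ be a distribution in $\Om$. For a ball $B$ of radius $r$, put
\[
\|\mu\|_B=\sup\Big\{|\langle\mu,\varphi\rangle|:\ \varphi\in C_c^\infty(\Om\cap B),\ \ r^\alpha[\varphi]_\alpha\leq1,\ \ r^s\fint_B|\nabla\varphi|^s\leq1\Big\},
\]
and define
\[
\Ms(\mu)(x)=\sup_{r>0}r^{1-n}\|\mu\|_{B_r(x)}.
\]
\end{definition}

If $B'\subset B$ have radii $r'$ and $r$, then $r'\|\mu\|_{B'}\leq r\|\mu\|_B$. In particular $\Ms(\mu)$ is lower semicontinuous. With $d_\Om=\operatorname{dist}(\cdot,\RR^n\setminus\Om)$, the test functions satisfy $|\varphi|\leq\min\{1,d_\Om/r\}^\alpha$. Hence for a measure $\mu$,
\begin{equation}\label{less}
\Ms(\mu)(x)\leq\sup_{r>0}r^{1-n}\int_{B_r(x)}\min\Big\{1,\frac{d_\Om}{r}\Big\}^\alpha d|\mu|\leq\M_1(\mu)(x).
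\end{equation}
For a vector field $F$, H\"older's inequality gives
\begin{equation}\label{divF}
\Ms(\dv F)\leq C\,\M(\chi_\Om|F|^{s'})^{1/s'}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$. There are $\alpha\in(0,1)$ and $s>p$, depending only on $n,p,\Lambda$, with the following property. Let $w\in\Ai$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi(2t)\leq c\,\Phi(t)$. There is $\delta=\delta(n,p,\Lambda,c,[w]_{\Ai})>0$ such that, if $\Om$ is $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\leq\delta$, every solution of \eqref{eq} satisfies
\begin{equation}\label{new}
\int_\Om\Phi(|\nabla u|)\,w\,dx\leq C\int_\Om\Phi\big([\Ms(\mu)]^{\frac1{p-1}}\big)\,w\,dx.
\end{equation}
Here $C=C(n,p,\Lambda,c,[w]_{\Ai},\diam(\Om)/R_0)$, and $|\nabla u|$ may be replaced by $[\M(|\nabla u|^{p-1})]^{1/(p-1)}$.
\end{theorem}

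It is deduced from a good-$\lambda$ inequality with the same exponents $\alpha$ and $s$.

\begin{theorem}\label{good}
There is $\Lambda_0=\Lambda_0(n,p,\Lambda)>1$ with the following property. Given $w\in\Ai$ and $\varepsilon\in(0,1)$, there are $\delta_1>0$ depending on $n,p,\Lambda,\varepsilon,[w]_{\Ai}$, and $\delta_2>0$ depending also on $\diam(\Om)/R_0$, such that if $\Om$ is $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\leq\delta_1$, then
\begin{align*}
&w(\{\M(|\nabla u|^{p-1})>\Lambda_0\lambda,\ \Ms(\mu)\leq\delta_2\lambda\}\cap\Om)\\
&\qquad\leq\varepsilon\,w(\{\M(|\nabla u|^{p-1})>\lambda\}\cap\Om)
\end{align*}
for every solution $u$ of \eqref{eq} and all $\lambda>0$.
\end{theorem}

By \eqref{less}, Theorem \ref{main} contains \eqref{old} for every $p$. To see what is gained, take $\Phi(t)=t^{p-1}$ and $w=1$. Since $|x|^{1-n-\alpha}$ is locally integrable, \eqref{new} gives
\[
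\int_\Om|\nabla u|^{p-1}\leq C\int_\Om d_\Om^\alpha\,d|\mu|
\qquad\text{and}\qquad
\int_\Om|\nabla u|^{p-1}\leq C\int|y-z|^\alpha\,d\pi(y,z),
\]
the latter whenever $\pi$ is a nonnegative measure on $\Om\times\Om$ with marginals $\mu^+$ and $\mu^-$. Thus for a unit mass at distance $\epsilon$ from $\partial\Om$, or for two opposite unit masses at distance $\epsilon$ from each other, the right side of \eqref{new} is $O(\epsilon^\alpha)$. The right side of \eqref{old} stays bounded away from zero.

The same theorem also covers data in divergence form, and it is reversible from slightly below the natural exponent onwards.

\begin{corollary}\label{two}
Let $q_*=(p-1)s'$, so that $q_*<p$. Let $q>q_*$ and let $w$ belong to the Muckenhoupt class $\mathbf A_{q/q_*}$. Under the assumptions of Theorem \ref{main} with $\Phi(t)=t^q$,
\[
C^{-1}\int_\Om[\Ms(\mu)]^{\frac q{p-1}}w\leq\int_\Om|\nabla u|^qw\leq C\int_\Om[\Ms(\mu)]^{\frac q{p-1}}w.
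\]
If $\mu=\nu+\dv F$ with a measure $\nu$, these integrals are bounded by a constant times $\int_\Om(\M_1(\nu)+|F|)^{q/(p-1)}w$.
\end{corollary}

For $\nu=0$, $q\geq p$ and $w\in\mathbf A_{q/p}$, the last bound is the weighted $L^q$ estimate of Mengesha and Phuc \cite{MP} and Adimurthi and Phuc \cite{AP}.

One would most like to have \eqref{new} with $\alpha=1$. Indeed $\M_1^{1,s}(\mu)\leq C\M(|\nabla u|^{p-1})$, so this would give an equivalence for all $\Phi$ and $w$. For the $p$-Laplacian in the plane, $p\neq2$, it is excluded by Schikorra's counterexample \cite{Sc} to a conjecture of Iwaniec, which builds on \cite{CT}. The next result shows that, for the class of operators considered here, no fixed positive exponent is possible.

\begin{theorem}\label{sharp}
Let $1<p\leq n$, $0<\alpha\leq1$ and $s>1$, and let $\Om$ be a ball of radius one. There are a field $A=A(\xi)$ satisfying \eqref{c1}--\eqref{c2} for some $\Lambda$, and nonnegative data $\mu_j\in L^\infty(\Om)$, whose solutions satisfy
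\[
\int_\Om|\nabla u_j|^{p-1}dx\Big/\int_\Om\Ms(\mu_j)\,dx\longrightarrow\infty.
\]
If $\alpha>p-1$, the same happens for the $p$-Laplacian with suitable signed measures $\mu_j$.
\end{theorem}

So the dependence of $\alpha$ on $\Lambda$ and on $p$ in Theorem \ref{main} cannot be removed. We do not determine the best exponents for a given operator. Our $\alpha$ comes from a compactness argument and is not explicit.

Let us comment on the proof. The passage from a comparison estimate to Theorems \ref{main} and \ref{good} follows \cite{Ph,NP1}. The new part is the comparison estimate itself, Theorem \ref{comp}, which allows measurable coefficients. The usual truncations cannot serve as test functions, because their H\"older norms are not controlled. We modify them on a family of balls of dimension slightly larger than $n-p$, and show that the resulting error is negligible for small $\alpha$ (Lemma \ref{key}). A scaling and absorption argument in the manner of Simon \cite{Si} turns this into an a priori bound. The part of the datum in divergence form is then split off by a nonlinear superposition (Lemma \ref{super}).

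The closest earlier result on cancellation known to us is that of De Filippis, Kuusi and Mingione \cite{DKM}. For $p>2$ and asymptotically homogeneous operators, they prove that solutions converge when the data converge weakly with bounded total variations, even if positive and negative parts cancel in the limit. The light balls of Section \ref{s2} play a role similar to their record radii. Our estimates require no bound on the total variation.

The paper is arranged as follows. Section \ref{s2} contains the a priori bound and Section \ref{s3} the comparison estimates. Theorem \ref{good} is proved in Section \ref{s4}, Theorem \ref{main} and Corollary \ref{two} in Section \ref{s5}, and Theorem \ref{sharp} in Section \ref{s6}.

\section{Morrey type bounds outside exceptional sets}\label{s2}

Here and in most of Section \ref{s3}, the only assumption on $\Om$ is
\begin{equation}\label{D}
|B_r(x)\setminus\Om|\geq c_0|B_r(x)|\qquad\text{for }x\notin\Om,\ 0<r\leq R_0.
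\end{equation}
For $\delta\leq1/2$, a $(\delta,R_0)$-Reifenberg flat domain satisfies \eqref{D} with $c_0=8^{-n}$. We write $B_r=B_r(0)$.

We shall use the following approximation. Let $\varphi\in W^{1,p}(\RR^n)$ be continuous and vanish outside a bounded open set $U$. Mollifying $\varphi-T_\epsilon(\varphi)$ gives functions in $C_c^\infty(U)$ that tend to $\varphi$ in $W^{1,p}$, with no increase of $[\varphi]_\alpha$ or $\|\nabla\varphi\|_{L^s}$. Bounds for a functional in $W^{-1,p'}(U)$ in terms of these seminorms therefore extend to such $\varphi$.

In this section $1<p\leq n$ and $R_0\geq6$. We consider pairs $(u,H)$ with
\begin{equation}\label{S}
|H|\leq\Lambda_1|\nabla u|^{p-1},\qquad H\cdot\nabla u\geq\Lambda_1^{-1}|\nabla u|^p\qquad\text{a.e.}
\end{equation}
Unless stated otherwise, constants depend only on $n,p,\Lambda_1,c_0$; in particular they do not depend on $\alpha$.

De Giorgi's interior and boundary estimates (see \cite[Chapter 7]{Giu}) provide $\beta=\beta(n,p,\Lambda_1,c_0)\in(0,1/4]$ for which the following two statements hold.
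\begin{description}
\item[(DG1)] Let $u\in W_0^{1,p}(\Om)$ satisfy \eqref{S} in $B_6$, with $\dv H\in L^\infty(\Om\cap B_6)$. Then $u$ is continuous in $B_6$ and vanishes on $B_6\setminus\Om$, and $r^{p-n-\beta p}\int_{B_r(x)}|\nabla u|^p$ is bounded for $x\in B_5$, $r\leq1/4$.
\item[(DG2)] Let $v\in W^{1,p}(B_{3/2})$, $\|v\|_{L^p}\leq1$, and $0\leq\rho_*\leq1$. Suppose that $|\{v=0\}\cap B_r|\geq2^{-n}c_0|B_r|$ for $2\rho_*<r\leq1$, and that for $0\leq\eta\in C_c^\infty(B_{3/2})$,
\[
\int|\nabla(v-c)^\pm|^p\eta^p\leq(p\Lambda_1^2)^p\int|(v-c)^\pm|^p|\nabla\eta|^p
\]
whenever $\pm c\geq0$ or $\operatorname{supp}\eta\subset B_{\rho_*}$. Then $\sup_{B_r}|v|\leq C(r+\rho_*)^{2\beta}$ for $r\leq1$, and $\osc_{B_r}v\leq Cr^{2\beta}$ for $r<\rho_*$.
\end{description}
We fix this $\beta$ and set
\[
\gamma=n-p+\beta(p-1),\qquad\kappa=\frac1{4np},\qquad\sigma=\frac{\kappa\beta(p-1)}2.
\]
For $0<\alpha\leq\sigma/2$ let $D=\gamma+\alpha$. Note that $0<\gamma<D<\min\{\gamma+\beta,n-1\}$ and $\gamma+\beta=n-p+\beta p$.

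Let $\omega$ be a nonnegative function of open balls that is monotone under inclusion and satisfies $\sup_B\omega(B)/|B|<\infty$ and
\begin{equation}\label{add}
\sum_i\omega(B^i)\leq2\,\omega(B)\qquad\text{for disjoint balls }B^i\subset B.
\end{equation}
The example we need is, for a bounded function $f$,
\[
\omega_f(B)=\sup\Big\{\Big|\int f\varphi\Big|:\ \varphi\in C_c^\infty(\Om\cap B_6\cap B),\ [\varphi]_\alpha\leq1\Big\}.
\]
It satisfies \eqref{add} because a sum of such $\varphi$ with disjoint supports has seminorm at most $2$. Define the lower semicontinuous function
\[
P(x)=\sup_{\rho>0}\rho^{-D}\omega(B_\rho(x)),
\]
and call $B_r(x)$ \emph{$\lambda$-light} if $\omega(B_\rho(x))\leq\lambda\rho^D$ for all $\rho\geq r$. Concentric enlargements of a $\lambda$-light ball are $\lambda$-light. A ball that meets $\{P\leq\lambda\}$ is $2^n\lambda$-light.

\begin{lemma}\label{cover}
Let $B$ be a $\lambda$-light ball of radius $r$, and let $t\geq2^n\lambda$. Then $B\cap\{P>t\}$ is covered by finitely many $t$-light balls $B^i=B_{r_i}(y_i)$, with $y_i\in B$ and $r_i\leq5r$, such that:
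\begin{itemize}
\item[(a)] the balls $\frac15B^i$ are disjoint, and $P>c_1t$ on $4B^i$, where $c_1=21^{-n}$;
\item[(b)] $\sum_ir_i^a\leq C(\lambda/t)^{a/D}r^a$ for $D\leq a\leq n$;
\item[(c)] for each ball $B'$ of radius $\rho$, the sum of $r_i^D$ over all $i$ with $r_i\leq\rho$ and $4B^i\cap B'\neq\emptyset$ is at most $C\rho^D$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in B\cap\{P>t\}$, consider the radii $\rho$ with $\omega(B_\rho(y))>t\rho^D$. They are less than $r$, since $B$ is $\lambda$-light. They are bounded below uniformly in $y$, since $\omega(B_\rho(y))=O(\rho^n)$. Choose one of them, $\rho(y)$, larger than half their supremum. Vitali's lemma gives finitely many disjoint balls $B_{\rho(y_i)}(y_i)$ whose fivefold enlargements $B^i$ cover the set. These are $t$-light, and (a) holds because $\frac15B^i\subset B_{21\rho(y_i)}(x)$ for $x\in4B^i$.

Applying \eqref{add} in $2B$ gives (b) for $a=D$, and hence for $a\geq D$. If $l$ is one of the indices in (c), all the corresponding balls $\frac15B^i$ lie in $B_{11\rho}(y_l)$. As $B^l$ is $t$-light, \eqref{add} gives (c).
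\end{proof}

We call $\{B^i\}$ the \emph{family of $B$ at level $t$}. By (b), every $\lambda$-light ball satisfies
\begin{equation}\label{meas}
|B\cap\{P>t\}|\leq C(\lambda/t)^{\frac n{n-1}}|B|\qquad\text{for all }t>0.
\end{equation}
By (a), the family has \emph{bounded overlap at each scale}: a ball of radius at most $\rho$ meets at most $C$ balls $2B^i$ with $\rho\leq r_i\leq2\rho$.

We attach to the family the partition of unity of Harvey and Polking \cite{HP}. Order the balls by decreasing radius. Take $\zeta_i\in C_c^\infty(2B^i)$ with $\chi_{B^i}\leq\zeta_i\leq1$ and $|\nabla\zeta_i|\leq2/r_i$, and put
\[
\psi_i=\zeta_i\prod_{l<i}(1-\zeta_l),\qquad\psi=\sum_i\psi_i=1-\prod_i(1-\zeta_i).
\]
Then $0\leq\psi\leq1$, $\psi=1$ on $\bigcup B^i$, and $\psi=0$ on $\{P\leq c_1t\}$. Bounded overlap at each scale gives $|\nabla\psi_i|\leq C/r_i$.

The bound we aim at, up to a constant factor, is
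\begin{equation}\label{Mo}
\int_{B\cap B_4\cap\{P\leq\lambda\}}|\nabla u|^p\leq\lambda^{p'}r^{\gamma+\beta}\qquad\text{for all }\lambda\geq1\text{ and all balls }B=B_r(x).
\end{equation}
We first draw some consequences of it. They do not use any equation.

\begin{lemma}\label{cons}
Let $u\in W^{1,p}(B_4)\cap C(B_4)$ satisfy \eqref{Mo}, and let $\lambda\geq1$. Let $B$ be a $\lambda$-light ball of radius $r\leq16$ centered in $B_4$, and set $B^*=B\cap B_4$.
\begin{itemize}
\item[(i)] For measurable $E\subset B^*$, $\ \int_E|\nabla u|^{p-1}\leq C\lambda r^{\gamma+1}(|E|/|B|)^\kappa$.
\item[(ii)] For bounded $\phi\in W^{1,1}(B^*)$ and $t>0$,
\[
\fint_{B^*}\fint_{B^*}|\phi(y)-\phi(z)|\,dy\,dz\leq Cr^{1-n}\int_{B^*\cap\{P\leq t\}}|\nabla\phi|+C\frac\lambda t\osc\phi.
\]
\item[(iii)] For $x,y\in B_4\cap\{P\leq\lambda\}$, $\ |u(x)-u(y)|\leq C\lambda^{\frac1{p-1}}|x-y|^\beta$.
\item[(iv)] If $B_1$ is $1$-light and $u=0$ on $B_4\setminus\Om$, there is $b\in\RR$, equal to $0$ unless $B_3\subset\Om$, with $|u-b|\leq C(1+P)^{\frac1{p-1}}$ in $B_4$.
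\end{itemize}
\end{lemma}

\begin{proof}
(i) If $t\geq1$ and $E'\subset B_4\cap\{P\leq t\}$ lies in a ball of radius $\rho$, then \eqref{Mo} and H\"older's inequality give
\[
\int_{E'}|\nabla u|^{p-1}\leq Ct\rho^{\gamma+1}(|E'|/\rho^n)^{1/p}.
\]
For $t\geq2^n\lambda$, apply this in each ball of the family of $B$ at level $t$. Since $(\gamma+1)/D\geq1+\frac1{2n}$, we get
\[
\int_{B^*\cap\{t<P\leq2t\}}|\nabla u|^{p-1}\leq Ct\sum_ir_i^{\gamma+1}\leq C\lambda r^{\gamma+1}(\lambda/t)^{\frac1{2n}}.
\]
Let $L\geq2^n$ and sum over $t=2^kL\lambda$, $k\geq0$. It follows that
\[
\int_E|\nabla u|^{p-1}\leq C\lambda r^{\gamma+1}\big(L(|E|/|B|)^{1/p}+L^{-\frac1{2n}}\big).
\]
Now take $L=2^n(|B|/|E|)^{1/(2p)}$.

(ii) We may assume $t\geq2^n\lambda$. The pairs $(y,z)\in B\times B$ whose segment $[y,z]$ meets $B^i$ have measure at most $Cr^{n+1}r_i^{n-1}$, as one sees by fixing $z-y$. By (b), the pairs whose segment meets $\{P>t\}$ have measure at most $C(\lambda/t)r^{2n}$. For almost all other pairs in the convex set $B^*$, we bound $|\phi(y)-\phi(z)|$ by the integral of $\chi_{\{P\leq t\}}|\nabla\phi|$ over $[y,z]$. Integrating in $y$ and $z$, and using $|B^*|\geq cr^n$, gives (ii).

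(iii) Let $m(x,r)$ be a median of $u$ on $B_r(x)\cap B_4$. Suppose that $P(x)\leq\lambda$, $r\leq16$, $x'\in B_4$ and $B_{r/2}(x')\subset B_r(x)$. Apply (ii) in $B_r(x)$ to the truncation of $u$ between $m(x,r)$ and $m(x',r/2)$. The left side is at least a constant times the distance between these medians. Taking for $t$ a large multiple of $\lambda$, we absorb the last term, and \eqref{Mo} gives
\[
|m(x,r)-m(x',r/2)|\leq C\lambda^{\frac1{p-1}}r^\beta.
\]
Sum this over dyadic radii at $x$ and at $y$, and use it once with $x'=y$, $r=2|x-y|$.

(iv) By \eqref{meas} and \eqref{D}, there is $z\in B_4$ with $P(z)\leq C$, and with $z\notin\Om$ if $B_3\not\subset\Om$. Take $b=u(z)$ and use (iii).
\end{proof}

The next lemma produces H\"older continuous test functions.

\begin{lemma}\label{test}
Let $u\in W^{1,p}(B_4)\cap C(B_4)$ satisfy \eqref{Mo}. Let $\{B^i\}$ be the family of $B_3$ at a level $t\geq1$, and assume that all $r_i\leq1/4$. Let $h$ and $\eta$ have sup norms and Lipschitz constants at most $N$, with $\operatorname{supp}\eta\subset B_3$, and suppose that $g=h(u)\eta$ vanishes outside $\Om$.

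Let $0<\rho\leq1$. For $r_i\geq\rho$, let $a_i$ be any numbers such that $|a_i|\leq N^2$, with $a_i=0$ if $2B^i\not\subset\Om$. Then $a_i$ can be chosen for $r_i<\rho$ so that
\[
\varphi=g-\sum_i(g-a_i)\psi_i
\]
vanishes outside $\Om\cap B_4$ and, with $C'$ depending also on $N$ and $t$,
\begin{equation}\label{t1}
\|\nabla\varphi\|_{L^p}+[\varphi]_\beta\leq C'\rho^{-\beta},
\end{equation}
\begin{equation}\label{t2}
\frac1{r_i}\int_{2B^i}|\nabla u|^{p-1}|g-a_i|\leq C'r_i^{\gamma+\sigma}\qquad\text{if }r_i<\rho.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{meas} and \eqref{D}, there are $C_1\geq1$ and points $z_i\in3B^i$ with $P(z_i)\leq C_1t$, and with $z_i\notin\Om$ if $2B^i\not\subset\Om$. For $r_i<\rho$ put $a_i=g(z_i)$. Then $\varphi$ vanishes outside $\Om\cap B_4$.

By Lemma \ref{cons}(iii), $g$ is $\beta$-H\"older with constant $C'$ on $\{P\leq C_1t\}\cup(\RR^n\setminus B_3)$. Let $\bar g$ extend it from this set to $\RR^n$ with the same constant. For every $i$ we have $|\bar g-a_i|\leq C'\rho^{-\beta}r_i^\beta$ on $2B^i$. Where $g\neq\bar g$, we have $\sum\nabla\psi_i=0$. Hence
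\begin{align*}
|\nabla\varphi|&=\Big|(1-\psi)\nabla g-\sum_i(\bar g-a_i)\nabla\psi_i\Big|\\
&\leq\chi_{\{P\leq t\}}|\nabla g|+C'\rho^{-\beta}\Big(\sum_ir_i^{(\beta-1)p}\chi_{2B^i}\Big)^{1/p},
\end{align*}
by bounded overlap at each scale. Integrate the $p$-th power over a ball of radius $r$. We use \eqref{Mo} for the first term, Lemma \ref{cover}(c) for $r_i\leq r$, and bounded overlap for $r_i>r$. The integral is at most $C'\rho^{-\beta p}r^{n-p+\beta p}$, and Morrey's lemma gives \eqref{t1}.

Let $r_i<\rho$ and $L\geq C_1$. On $2B^i\cap\{P\leq Lt\}$ we have $|g-a_i|\leq C'L^{1/(p-1)}r_i^\beta$, and the rest of $2B^i$ has measure at most $C|B^i|/L$. By Lemma \ref{cons}(i), the left side of \eqref{t2} is at most $C'r_i^\gamma(L^{1/(p-1)}r_i^\beta+L^{-\kappa})$. The choice $L=C_1r_i^{-\beta(p-1)/2}$ gives \eqref{t2}.
\end{proof}

We come to the central step: for small data and small $\alpha$, the bound \eqref{Mo} improves itself.

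\begin{lemma}\label{key}
For each $\varepsilon\in(0,1)$ there are $\theta\in(0,1/8)$ and $\tau\in(0,\sigma/2)$, depending only on $n,p,\Lambda_1,c_0,\varepsilon$, with the following property. Let $\alpha\leq\tau$ and let $B_1$ be $1$-light. Let $u\in W^{1,p}(B_4)\cap C(B_4)$ vanish outside $\Om$, and assume \eqref{S}, \eqref{Mo} and
\begin{equation}\label{small}
\Big|\int H\cdot\nabla\varphi\Big|\leq\tau[\varphi]_\beta\qquad\text{for all }\varphi\in C_c^\infty(\Om\cap B_4).
\end{equation}
Then
\[
\int_{B_r\cap\{P\leq1\}}|\nabla u|^p\leq\varepsilon r^{\gamma+\beta}
\]
for $r=\theta$. If also $\int_{B_4}|\nabla u|^{p-1}\leq\tau$, this holds for all $r\in[\theta,1/2]$.
\end{lemma}

\begin{proof}
Consider any sequence $(\Om_j,\omega_j,\alpha_j,u_j,H_j)$ satisfying the hypotheses with $\tau\leq j^{-2}$. We shall prove that along a subsequence, for all $\theta<1/8$,
\begin{equation}\label{goal}
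\limsup_j\int_{B_\theta\cap\{P_j\leq1\}}|\nabla u_j|^p\leq C_2\,\theta^{\gamma+\beta+\beta p},
\end{equation}
with $C_2=C_2(n,p,\Lambda_1,c_0)$. We shall also prove that the integrals over $B_{1/2}\cap\{P_j\leq1\}$ tend to $0$ if $\int_{B_4}|\nabla u_j|^{p-1}\to0$. Once $\theta$ is fixed with $C_2\theta^{\beta p}<\varepsilon$, the lemma follows by contradiction.

Subtract from $u_j$ the constant of Lemma \ref{cons}(iv). Then $u_j=0$ on $B_3\setminus\Om_j$, and by \eqref{meas},
\begin{equation}\label{size}
|u_j|\leq C(1+P_j)^{\frac1{p-1}},\qquad\int_{B_4}|u_j|^{q_0}\leq C
\end{equation}
for a fixed $q_0\in(p-1,p)$. By Lemma \ref{cons}(i), the $H_j$ are equi-integrable in $B_4$. We often omit the index $j$, and $o(1)$ refers to $j\to\infty$ with all other parameters fixed.

\medskip
\noindent\textbf{1. The energy of truncations.} Fix a large $t$ and let $\{B^i\}$ be the family of $B_3$ at level $t$, so that $r_i\leq Ct^{-1/n}$. Put $m_i=tr_i^\gamma$ and $I=\{i:r_i\geq1/j\}$. Since $j^{\alpha_j}\leq2$, we have $m_i\leq2tr_i^D$ for $i\in I$. Thus Lemmas \ref{cover}(b) and \ref{cons}(i) give
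\begin{equation}\label{flux}
\sum_{i\in I}m_i\leq C,\qquad\frac1{r_i}\int_E|H|\leq Cm_i\Big(\frac{|E|}{|B^i|}\Big)^\kappa\quad\text{for }E\subset4B^i.
\end{equation}
Use in \eqref{small} the function $\varphi$ of Lemma \ref{test} with $\rho=1/j$. The right side is at most $C'j^{\beta-2}$, and the terms \eqref{t2} add up to at most $C'j^{-\sigma/2}$. Hence
\begin{equation}\label{basic}
\Big|\int(1-\psi)H\cdot\nabla g\Big|\leq C\sum_{i\in I}\frac1{r_i}\int_{2B^i}|H||g-a_i|+o(1),
\end{equation}
uniformly over the $g$ and $a_i$ allowed in that lemma, for fixed $N$ and $t$.

Take $a_i=0$ and $g=T_k(u)\eta$, where $\eta\geq0$ and $\eta=1$ on $B_2$. Since $\psi=0$ on $\{P\leq c_1t\}$, we obtain, after renaming $t$,
\[
\limsup_j\int_{B_2\cap\{P_j\leq t\}}|\nabla T_k(u_j)|^p\leq Ck\qquad\text{for all }t.
\]
Pass to a subsequence along which these integrals converge for all positive integers $k,t$. As $t\to\infty$, their limits increase to a finite number $E_k$. Choose $t_j\to\infty$ so slowly that, with
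\[
G_j=B_2\cap\{P_j\leq t_j\},
\]
we have $\int_{G_j}|\nabla T_k(u_j)|^p\to E_k$ for every $k$. Together with the equi-integrability of $H_j$, this yields
\begin{equation}\label{tail}
\Theta_k(t):=\limsup_j\int_{G_j\cap\{P_j>c_1t\}}\big(|\nabla T_k(u_j)|^p+|H_j|\big)\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}

\noindent\textbf{2. No flux is lost in the exceptional set.} Call a sequence $g_j=h_j(u_j)\eta_j$ \emph{admissible} if
\begin{itemize}
\item $g_j=0$ outside $\Om_j$, and $h_j,\eta_j$ are uniformly bounded and uniformly Lipschitz;
\item the $\eta_j$ are supported in a fixed compact subset of $B_2$;
\item for a fixed integer $k\geq1$, each $h_j$ is constant on $(-\infty,-k]$ and on $[k,\infty)$.
\end{itemize}
We claim that for every admissible sequence,
\begin{equation}\label{R}
\int_{G_j}H_j\cdot\nabla g_j\longrightarrow0.
\end{equation}
We prove this first when the $h_j$ vanish outside $[-k,k]$, and then in general. The two proofs differ only in Case 2 below. In this step constants may depend on the sequence $g_j$, but not on $L,t,j$. We fix $L\geq4$, then a large $t$, and then take $j$ large.

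Once $t_j\geq t$, the integrals in \eqref{R} and on the left of \eqref{basic} differ by $\int_{G_j}\psi H\cdot\nabla g$. This is at most $C\Theta_k(t)+o(1)$ in absolute value. If $2B^i$ misses $\operatorname{supp}\eta$, we take $a_i=0$ and discard $i$. For large $t$, the remaining balls $4B^i$ lie in a fixed compact subset of $B_2$. Set
\[
e_i=\int_{4B^i\cap G_j}|\nabla T_k(u)|^p,\qquad I_0=\{i\in I:e_i>L^{-p}m_i\}.
\]
Selecting balls in order of decreasing radius, we find $J\subset I_0$ such that the $4B^l$, $l\in J$, are disjoint, and each $4B^i$, $i\in I_0$, meets one of them with $r_l\geq r_i$. By parts (c) and (a) of Lemma \ref{cover},
\[
\sum_{i\in I_0}m_i\leq C\sum_{l\in J}m_l\leq CL^p\sum_{l\in J}e_l\leq CL^p\Theta_k(t)+o(1).
\]
We take $a_i=0$ for $i\in I_0$. For each $i\in I\setminus I_0$ we shall find $a_i$ with
\begin{equation}\label{ball}
\frac1{r_i}\int_{2B^i}|H||g-a_i|\leq C(\log L)^{-\kappa}m_i.
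\end{equation}
By \eqref{flux} and \eqref{basic}, the upper limit of the absolute value in \eqref{R} is then at most $CL^p\Theta_k(t)+C(\log L)^{-\kappa}$. Letting $t\to\infty$ and then $L\to\infty$ gives \eqref{R}.

Fix such an $i$, write $B,r,m$ for $B^i,r_i,m_i$, and define $\ell>0$ by
\[
m=(L\ell)^{p-1}r^{n-p},\qquad\text{so that}\qquad e_i\leq L^{-1}\ell^{p-1}r^{n-p}.
\]

\emph{Case 1: $\ell\leq1$.} Lemma \ref{cons}(ii), applied in $3B$ at level $t_j$, gives
\[
\fint_{3B}\fint_{3B}|g(y)-g(z)|\leq C\big(L^{-1/p}+r+t/t_j\big)\leq CL^{-1/p}.
\]
If $2B\subset\Om$, let $a_i$ be the mean of $g$ over $3B$. Otherwise $g$ vanishes on a fixed proportion of $3B$, and we let $a_i=0$. In both situations $\fint_{3B}|g-a_i|\leq CL^{-1/p}$. Hence $|g-a_i|\leq L^{-1/(2p)}$ outside a set of measure at most $CL^{-1/(2p)}|B|$, and \eqref{flux} implies \eqref{ball}.

\emph{Case 2: $\ell>1$.} Now $e_i+r^{n-p}\leq2\ell^{p-1}r^{n-p}=2L^{1-p}m$. We use Young's inequality on $G_j$, and \eqref{meas} and \eqref{flux} off $G_j$, to get
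\begin{equation}\label{mid}
\frac1r\int_{4B\cap G_j\cap\{|u|\leq k\}}|H|+\frac1r\int_{4B\setminus G_j}|H|\leq C\big(L^{1-p}+(t/t_j)^\kappa\big)m.
\end{equation}
If $h$ vanishes outside $[-k,k]$, this gives \eqref{ball} with $a_i=0$. Thus \eqref{R} is established for all admissible sequences of this special kind, and we may use it for them.

For general $h$, let $c_2=\min\{1/2,3^{-n}c_0\}$. We show that
\begin{equation}\label{side}
|\{u\leq0\}\cap3B|\geq c_2|3B|\quad\Longrightarrow\quad\frac1r\int_{3B\cap\{u>k\}}|H|\leq C(\log L)^{-\kappa}m.
\end{equation}
Take $\zeta\in C_c^\infty(4B)$ with $\chi_{3B}\leq\zeta\leq1$ and $|\nabla\zeta|\leq2/r$, and put
\[
S=1+\frac{(u-k)^+}\ell,\qquad Y=\log\min\{S,\sqrt L\},
\]
\[
\tilde g=\frac{T_k(u^+)}k\big(S^{1-p}-L^{\frac{1-p}2}\big)^+\zeta^p.
\]
Since $tr^{\beta(p-1)}=(L\ell)^{p-1}$ and $\ell>1$, the radius $r$ is bounded below, and $\ell$ is bounded above, in terms of $t$. So for fixed $L$ and $t$, any choice of indices $i=i(j)$ in Case 2 makes $\tilde g$ an admissible sequence of the special kind, with a larger $k$. Therefore $\int_{G_j}H\cdot\nabla\tilde g=o(1)$, uniformly in $i$.

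The part of this integral over $\{0<u\leq k\}$ is at most $C(e_i+r^{n-p})$. On $\{u>k\}$, \eqref{S} gives
\[
H\cdot\nabla\tilde g\leq\ell^{p-1}\big(-c|\nabla Y|^p\zeta^p+Cr^{-1}|\nabla Y|^{p-1}\zeta^{p-1}\big).
\]
By Young's inequality, for large $j$,
\begin{equation}\label{log}
\int_{3B\cap G_j}|\nabla Y|^p\leq Cr^{n-p}.
\end{equation}
As $Y=0$ on $\{u\leq0\}$, Lemma \ref{cons}(ii) yields $\fint_{3B}Y\leq C+C(t/t_j)\log L\leq C$. Thus $|3B\cap\{S\geq\sqrt L\}|\leq C|B|/\log L$, and \eqref{flux} controls the contribution of this set to \eqref{side}. On $\{1<S<\sqrt L\}$ we have $|\nabla u|\leq\ell\sqrt L\,|\nabla Y|$, so \eqref{log} gives
\[
\frac1r\int_{3B\cap G_j\cap\{1<S<\sqrt L\}}|H|\leq C(\ell\sqrt L)^{p-1}r^{n-p}=CL^{\frac{1-p}2}m.
\]
Together with \eqref{mid}, this proves \eqref{side}. The same implication holds for $-u$.

If $2B\not\subset\Om$, then by \eqref{D} the hypothesis of \eqref{side} holds for both $u$ and $-u$, and \eqref{ball} follows with $a_i=0$. Otherwise it holds for at least one of them, say $u$, and we take $a_i=h(-k)\eta(y_i)$. Then $|g-a_i|\leq Cr\leq Ct^{-1/n}$ on $2B\cap\{u\leq-k\}$, while \eqref{mid} and \eqref{side} cover the rest of $2B$. This proves \eqref{ball}, and hence \eqref{R}.

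\medskip
\noindent\textbf{3. A Caccioppoli inequality for the limit.} Let $\Psi_j$ be the function $\psi$ of the family of $B_3$ at level $t_j$. By Lemma \ref{cover}(b), $\Psi_j\to0$ in $W^{1,1}$. The gradient of $(1-\Psi_j)T_k(u_j)$ is therefore the sum of $(1-\Psi_j)\nabla T_k(u_j)$, which is bounded in $L^p(B_2)$, and a term tending to $0$ in $L^1$. By Rellich's theorem and \eqref{size}, a subsequence of $u_j$ converges a.e.\ in $B_2$ to a function $v$ with $\int|v|^{q_0}\leq C$ and $T_k(v)\in W^{1,p}(B_2)$. For the same reason, for every locally Lipschitz $\phi$,
\begin{equation}\label{weak}
(1-\Psi_j)\nabla\phi(T_k(u_j))\rightharpoonup\nabla\phi(T_k(v))\qquad\text{weakly in }L^p(B_2).
\end{equation}

Let $h$ be nondecreasing, locally Lipschitz and piecewise $C^1$, with $|h|^p\leq\Gamma\cdot(h')^{p-1}$ for a continuous $\Gamma\geq0$. Let $0\leq\eta\in C_c^\infty(B_2)$ be such that $h(u_j)\eta=0$ outside $\Om_j$ for large $j$. We claim that for every $k$,
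\begin{align}
\int h'(v)|\nabla T_k(v)|^p\eta^p&\leq\limsup_j\int_{G_j}h'(u_j)|\nabla T_k(u_j)|^p\eta^p\nonumber\\
&\leq(p\Lambda_1^2)^p\int\Gamma(v)|\nabla\eta|^p.\label{cacc}
\end{align}
The first inequality follows from \eqref{weak} with $\phi'=(h')^{1/p}$. For the second, suppose first that $h$ is bounded, and apply \eqref{R} to $h(T_K(u_j))\eta^p$ with $K\geq k$. Young's inequality on $\{|u_j|<K\}$ gives
\begin{align*}
\int_{G_j}h'(u_j)|\nabla T_K(u_j)|^p\eta^p&\leq(p\Lambda_1^2)^p\int_{\{|u_j|<K\}}\Gamma(u_j)|\nabla\eta|^p\\
&\quad+C(h,\eta)\int_{B_2\cap\{|u_j|\geq K\}}|H_j|+o(1).
\end{align*}
Let $j\to\infty$ and then $K\to\infty$. The last integral disappears by \eqref{size} and equi-integrability. If $h$ is unbounded, apply this to $h_\epsilon=h(1+\epsilon|h|^{1/(p-1)})^{1-p}$. Its derivative is $h'(1+\epsilon|h|^{1/(p-1)})^{-p}$, so it satisfies the hypothesis with the same $\Gamma$. Letting $\epsilon\to0$ gives \eqref{cacc}.

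\medskip
\noindent\textbf{4. Conclusion.} For $p-1<q\leq p$, use \eqref{cacc} with $h(y)=\operatorname{sgn}(y)\big((1+|y|)^{q-p+1}-1\big)$ and $\Gamma(y)=C_q(1+|y|)^q$. This bounds $(1+|v|)^{q/p}$ in $W^{1,p}_{\rm loc}$ in terms of the $L^q_{\rm loc}$ norm of $1+|v|$. Sobolev's inequality then raises $q$ by the factor $\frac n{n-1}$. Starting from $q_0$, we reach $q=p$ in finitely many steps, and so $\|v\|_{W^{1,p}(B_{3/2})}\leq C$.

We may assume that $\min\{1,d_{\Om_j}(0)\}\to\rho_*$. By \eqref{D} and a.e.\ convergence, $|\{v=0\}\cap B_r|\geq2^{-n}c_0|B_r|$ for $2\rho_*<r\leq2$. The choices $h(y)=\pm(y-c)^\pm$, $\Gamma=|h|^p$ in \eqref{cacc} show that (DG2) applies to $v/C$.

Let $c=v(0)$ if $2\theta<\rho_*$, and $c=0$ otherwise. Then $|v-c|\leq C\theta^{2\beta}$ on $B_{2\theta}$. By \eqref{size}, there is $k$ with $|u_j|<k$ on $B_2\cap\{P_j\leq1\}$, and this set lies in $G_j$. So \eqref{cacc}, with $h(y)=y-c$ and a cutoff $\eta\in C_c^\infty(B_{2\theta})$, gives \eqref{goal}.

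Finally, suppose that $\int_{B_4}|\nabla u_j|^{p-1}\to0$. By \eqref{weak}, $v$ equals a constant $c$ in $B_2$, and $c=0$ if $\rho_*<1$. Now \eqref{cacc}, with $h(y)=y-c$ and a cutoff $\eta\in C_c^\infty(B_1)$, shows that $\int_{B_{1/2}\cap\{P_j\leq1\}}|\nabla u_j|^p\to0$.
\end{proof}

\begin{proposition}\label{apriori}
There is $\alpha=\alpha(n,p,\Lambda_1,c_0)>0$ with the following property. Let $u\in W_0^{1,p}(\Om)$ and $H$ satisfy \eqref{S} in $B_6$, and let $-\dv H=f$ in $\Om\cap B_6$ with $f$ bounded. If $\int_{B_6}|\nabla u|^{p-1}\leq N$, then $u/C$ satisfies \eqref{Mo} with $\omega=\omega_f$, where $C=C(n,p,\Lambda_1,c_0,N)$.
\end{proposition}

\begin{proof}
For $x\in B_5$ put $R_x=(5-|x|)/10$. Let $K$ be the least number such that
\begin{equation}\label{K}
\int_{B_r(x)\cap\{P\leq\lambda\}}|\nabla u|^p\leq\big(K\lambda R_x^{-\gamma-1}\big)^{p'}r^{\gamma+\beta}
\end{equation}
for all $x\in B_5$, $r\leq R_x/2$ and $\lambda\geq1$. It is finite by (DG1), and it suffices to bound it. Let $\varepsilon=(2^{n+1}C_3)^{-p'}$, where $C_3=C_3(n,p)\geq1$ is fixed below. Take $\theta,\tau$ from Lemma \ref{key} and set $\alpha=\tau$.

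Fix $x,r,\lambda$ for which the integral in \eqref{K} is not zero, and let $R=\min\{r/\theta,R_x\}$. Then $\theta\leq r/R\leq1/2$, and $r/R=\theta$ unless $R=R_x$. The ball $B_R(x)$ is $\lambda_0$-light, where $\lambda_0=2^n\lambda$. With $Q=C_3K\lambda_0R_x^{-\gamma-1}$, define
\[
\tilde u(y)=\frac{u(x+Ry)}{R^\beta Q^{1/(p-1)}},\qquad\tilde H(y)=\frac{H(x+Ry)}{R^{\gamma+1-n}Q},\qquad\tilde\omega(B)=\frac{\omega(x+RB)}{\lambda_0R^D}.
\]
Then \eqref{S} and \eqref{D} are preserved, $B_1$ is $1$-light for $\tilde\omega$, and $\tilde P(y)=P(x+Ry)/\lambda_0$.

The intersection of $B_{4R}(x)$ with a ball of radius $\rho R$ can be covered by $C(n)$ balls of radius $\min\{\rho,1/4\}R$ centered at points $z\in B_{4R}(x)$. At such points $R_z\geq R_x/2$. So by \eqref{K}, $\tilde u$ satisfies \eqref{Mo} for a suitable $C_3$. For a test function $\varphi$ supported in $B_4$ and in the rescaled domain,
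\[
\Big|\int\tilde H\cdot\nabla\varphi\Big|\leq\frac{\omega(B_{4R}(x))}{R^DQ}[\varphi]_\alpha\leq\frac CK[\varphi]_\beta.
\]
If $R=R_x$, then also $\int_{B_4}|\nabla\tilde u|^{p-1}\leq NR^{-\gamma-1}/Q\leq N/K$.

Suppose that $K>(C+N)/\tau$. Lemma \ref{key} then applies with radius $r/R$, and bounds the left side of \eqref{K} by $\varepsilon Q^{p'}r^{\gamma+\beta}$. By the choice of $\varepsilon$, \eqref{K} holds with $K/2$ in place of $K$. This contradicts the definition of $K$.
\end{proof}

\section{Local interior and boundary comparison estimates}\label{s3}

We return to $1<p<\infty$. The first lemma changes the operator so that a given solution can be split into a sum of two.

\begin{lemma}\label{super}
For every measurable vector field $E$ there is a Carath\'eodory field $\tilde A(x,\xi)$, strictly monotone in $\xi$, such that
\[
|\tilde A(x,\xi)|\leq\Lambda_1|\xi|^{p-1},\qquad\tilde A(x,\xi)\cdot\xi\geq\Lambda_1^{-1}|\xi|^p
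\]
with $\Lambda_1=\Lambda_1(n,p,\Lambda)$, and
\begin{equation}\label{sum}
\tilde A(x,\xi)+\tilde A(x,E(x)-\xi)=A(x,E(x))\qquad\text{for all }\xi.
\end{equation}
\end{lemma}

\begin{proof}
We suppress $x$. By \eqref{c2}, $A$ is strictly monotone and $A(\xi)\cdot\xi\geq c|\xi|^p$. If $p\leq2$, then \eqref{c1} gives $|A(\xi)-A(\eta)|\leq C|\xi-\eta|^{p-1}$, and
\[
\tilde A(\xi)=\tfrac12\big[A(\xi)+A(E)-A(E-\xi)\big]
\]
has all the stated properties.

If $p>2$, then $A$ is a homeomorphism of $\RR^n$. Its inverse $G$ is strictly monotone, with $|G(a)-G(b)|\leq C|a-b|^{p'-1}$ and $G(a)\cdot a\geq c|a|^{p'}$. The map $\tilde G(a)=\frac12[G(a)+E-G(A(E)-a)]$ has these properties too. Moreover $\tilde G(0)=0$ and $\tilde G(a)+\tilde G(A(E)-a)=E$. We take $\tilde A=\tilde G^{-1}$.
\end{proof}

We recall the Lipschitz truncation. Assume \eqref{D} and let $U=\Om\cap B_R$ with $R\leq R_0$. Then $U$ satisfies \eqref{D} at all scales, with a constant depending on $n$ and $c_0$. For $z\in W_0^{1,p}(U)$ and $M=\M(|\nabla z|)$, one has almost everywhere $|z|\leq Cd_UM$ and $|z(x)-z(y)|\leq C|x-y|(M(x)+M(y))$. So for each $\lambda>0$ there is a $C\lambda$-Lipschitz function $z_\lambda$ that vanishes outside $U$ and equals $z$ a.e.\ on $\{M\leq\lambda\}$.

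The following estimate goes back to Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le}. We include Lewis's argument.

\begin{lemma}\label{below}
There is $s=s(n,p,\Lambda_1,c_0)>p$, with $(p-1)s'>1$, such that the following holds. Let $z\in W_0^{1,p}(U)$, let $(z,Z)$ satisfy \eqref{S}, and let $-\dv Z=\dv F$ in $U$ with $F\in L^{p'}(U)$. Then
\[
\int_U|\nabla z|^{(p-1)s'}\leq C\int_U|F|^{s'}.
\]
\end{lemma}

\begin{proof}
We may assume $z\neq0$. Testing with $z_\lambda$ gives
\[
\int_{\{M\leq\lambda\}}|\nabla z|^p\leq C\int_{\{M\leq\lambda\}}|F||\nabla z|+C\lambda\int_{\{M>\lambda\}}\big(|\nabla z|^{p-1}+|F|\big).
\]
Let $0<\epsilon\leq\frac12\min\{1,p-1\}$. Multiply by $\epsilon\lambda^{-1-\epsilon}$ and integrate in $\lambda$:
\[
\int|\nabla z|^pM^{-\epsilon}\leq C\int|F|M^{1-\epsilon}+C\epsilon X,\qquad X:=\int M^{p-\epsilon}<\infty.
\]
The maximal theorem and H\"older's inequality give $X\leq C\int|\nabla z|^pM^{-\epsilon}$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that the term $C\epsilon X$ can be absorbed. Then $X\leq C\int|F|M^{1-\epsilon}$, and the lemma follows with $s=(p-\epsilon)/(1-\epsilon)$.
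\end{proof}

From now on $\Lambda_1$ is given by Lemma \ref{super} and $s$ by Lemma \ref{below}. The exponent $\alpha$ is that of Proposition \ref{apriori} if $p\leq n$, and is $1-n/p$ if $p>n$. With $c_0=8^{-n}$, these are the exponents of Theorem \ref{main}.

We call $v\in W^{1,p}(B)$ a \emph{homogeneous solution in} a ball $B$ if $\dv(A(x,\nabla v))=0$ in $\Om\cap B$ and $\eta v\in W_0^{1,p}(\Om)$ for all $\eta\in C_c^\infty(B)$. In particular $v=0$ a.e.\ outside $\Om$. The next theorem treats interior and boundary balls together.

\begin{theorem}\label{comp}
Assume \eqref{c1}, \eqref{c2}, and \eqref{D} with $R_0\geq6$. For every $\varepsilon>0$ there is $\tau=\tau(n,p,\Lambda,c_0,\varepsilon)>0$ such that the following holds. If $u\in W_0^{1,p}(\Om)$ solves \eqref{eq} and
\[
\int_{B_6}|\nabla u|^{p-1}\leq1,\qquad\|\mu\|_{B_6}\leq\tau,
\]
then there is a homogeneous solution $v$ in $B_2$ with
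\[
\int_{B_2}|\nabla v|^p\leq C(n,p,\Lambda,c_0),\qquad\int_{B_2}\big(|\nabla u-\nabla v|^{p-1}+\min\{1,|u-v|\}\big)\leq\varepsilon.
\]
\end{theorem}

\begin{proof}
Let $U=\Om\cap B_6$. Here $o(1)$ denotes quantities that tend to $0$ with $\tau$, at a rate depending only on $n,p,\Lambda,c_0$.

\medskip
\noindent\textbf{1. Splitting the datum.} Let $\mathcal K\subset W^{-1,p'}(U)$ consist of all $f+\dv F$ with
\begin{equation}\label{split}
f\in L^\infty(U),\quad F\in L^{p'}(U),\quad\omega_f(B_6)\leq C_4\tau,\quad\|F\|_{L^{s'}}\leq C_4\tau.
\end{equation}
This set is convex, and it is a neighborhood of $0$ because $s'<p'$. We claim that $\mu\in\mathcal K$ if $C_4$ is large. If not, the Hahn--Banach theorem gives a nonzero $\varphi\in W_0^{1,p}(U)$ with
\[
\langle\mu,\varphi\rangle\geq\sup_{\nu\in\mathcal K}\langle\nu,\varphi\rangle\geq C_4\tau\big([\varphi]_\alpha+\|\nabla\varphi\|_{L^s}\big).
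\]
For the last inequality, take for $f$ the difference of two mollifiers centered at $x$ and $y$, multiplied by $C_4\tau|x-y|^{-\alpha}$. Thus $\varphi$ has a H\"older continuous representative, which vanishes outside $U$ by the density condition. The approximation described after \eqref{D} gives $\langle\mu,\varphi\rangle\leq C\tau([\varphi]_\alpha+\|\nabla\varphi\|_{L^s})$. This is a contradiction if $C_4>C$.

So $\mu=f+\dv F$ in $U$, with \eqref{split}. If $p>n$, then $[\varphi]_\alpha\leq C\|\nabla\varphi\|_{L^s}$, and the same argument works with $f=0$.

\medskip
\noindent\textbf{2. Splitting the solution.} Let $\tilde A$ be given by Lemma \ref{super} with $E=\nabla u$. By monotone operator theory there is $z\in W_0^{1,p}(U)$ with $-\dv(\tilde A(x,\nabla z))=\dv F$. Lemma \ref{below} shows that $z=o(1)$ in $W^{1,(p-1)s'}$. Put $u_1=u-z\in W_0^{1,p}(\Om)$ and $H=\tilde A(x,\nabla u_1)$. Then $(u_1,H)$ satisfies \eqref{S}, $\int_{B_6}|\nabla u_1|^{p-1}\leq C$, and by \eqref{sum},
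\[
-\dv H=\mu-\dv F=f\qquad\text{in }U.
\]

\noindent\textbf{3. An approximation with bounded energy.} We construct a continuous $\bar u\in W^{1,p}(B_2)$, vanishing outside $\Om$, with
\begin{equation}\label{ubar}
\int_{B_2}|\nabla\bar u|^p\leq C,\qquad\int_{B_2}\big(|\nabla u-\nabla\bar u|^{p-1}+\min\{1,|u-\bar u|\}\big)=o(1).
\end{equation}
If $p>n$, take $\bar u=u_1$. Since $f=0$ and $\frac{np}{n+p}\leq p-1$, the energy bound follows from the Caccioppoli and Sobolev--Poincar\'e inequalities, together with \eqref{D} if $B_3\not\subset\Om$.

Let $p\leq n$. By Proposition \ref{apriori}, $u_1/C$ satisfies \eqref{Mo} with $\omega=\omega_f$. By \eqref{split}, $B_1$ is $C_4\tau$-light. So for small $\tau$, the family of $B_3$ at level $1$ is defined and satisfies $\sum r_i^n\leq C\tau$. Lemma \ref{cons}(iv) gives $b$, and a constant $k$, with $|u_1-b|\leq k$ on $B_4\cap\{P\leq1\}$.

Apply Lemma \ref{test} with $\rho=t=1$ to $g=T_k(u_1-b)\eta$, where $\eta=1$ on $B_2$, and set $\bar u=\varphi+b$. Then $\|\nabla\bar u\|_{L^p}\leq C$, and $\bar u=u_1$ on $B_2\setminus\bigcup2B^i$. The set $\bigcup2B^i$ has measure $o(1)$. By Lemma \ref{cons}(i) with $B=B_4$, the integral of $|\nabla u_1|^{p-1}$ over it is $o(1)$ as well. This proves \eqref{ubar}.

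\medskip
\noindent\textbf{4. The homogeneous solution.} We argue as in the harmonic approximation lemma of \cite{DSV}. By \eqref{c1} and \eqref{ubar}, $A(x,\nabla u)-A(x,\nabla\bar u)=o(1)$ in $L^1(B_2)$. Hence
\[
\Big|\int A(x,\nabla\bar u)\cdot\nabla\varphi\Big|\leq o(1)\|\nabla\varphi\|_{L^\infty}
\]
for Lipschitz $\varphi$ vanishing outside $\Om\cap B_2$. Let $v\in\bar u+W_0^{1,p}(\Om\cap B_2)$ solve $\dv(A(x,\nabla v))=0$ in $\Om\cap B_2$. Then $\|\nabla v\|_{L^p(B_2)}\leq C$, so $M=\M(|\nabla(\bar u-v)|)$ is bounded in $L^p$. Given $L>2$, there is therefore $\lambda\in[L,L^2]$ with $\lambda^p|\{M>\lambda\}|\leq C/\log L$. Testing with $(\bar u-v)_\lambda$ gives
\[
\int_{B_2\cap\{M\leq\lambda\}}\big(A(x,\nabla\bar u)-A(x,\nabla v)\big)\cdot\nabla(\bar u-v)\leq o(1)L^2+C(\log L)^{-1/p}.
\]
The integrand is at least $c(|\nabla\bar u|+|\nabla v|)^{p-2}|\nabla(\bar u-v)|^2$. Taking $L$ large and then $\tau$ small, we see that $\nabla(\bar u-v)=o(1)$ in measure. Being bounded in $L^p$, it is $o(1)$ in $L^1$ and in $L^{p-1}$. Poincar\'e's inequality and \eqref{ubar} finish the proof.
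\end{proof}

Theorem \ref{comp} applies on other balls and at other heights, since \eqref{c1}--\eqref{c2} are invariant under $A\mapsto\lambda^{-1}A(x_0+rx,\lambda^{1/(p-1)}\xi)$.

To treat a renormalized solution $u$, we use its truncations. We have $\nabla T_k(u)\to\nabla u$ in $L^{p-1}(\Om)$. Also
\begin{equation}\label{trunc}
\|\mu_k-\mu\|_B\to0\qquad\text{for every ball }B,
\end{equation}
because $\mu_k\to\mu$ narrowly, hence with bounded total variations, and the test functions defining $\|\cdot\|_B$ form a precompact subset of $C(\overline B)$.

We next derive a global bound. It takes the place of the usual estimate in terms of $|\mu|(\Om)$.

\begin{lemma}\label{global}
Assume \eqref{D}, and let $R=\diam(\Om)$ and $x_0\in\Om$. Every solution of \eqref{eq} satisfies
\[
\int_\Om|\nabla u|^{p-1}\leq CR\,\|\mu\|_{B_{2R}(x_0)},\qquad C=C(n,p,\Lambda,c_0,R/R_0).
\]
\end{lemma}

\begin{proof}
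By \eqref{trunc} and scaling, we may assume that $u\in W_0^{1,p}(\Om)$, $R=1$ and $x_0=0$. If the bound fails, there are $\Om_j\subset B_1$, $A_j$ and $u_j$ with $\int|\nabla u_j|^{p-1}=1$ and $\|\mu_j\|_{B_2}\to0$.

Cover $\overline B_{3/2}$ by finitely many balls $U_k$ centered in it, of radius $\min\{R_0,1\}/100$. Theorem \ref{comp} gives homogeneous solutions $v_{j,k}$ in $U_k$, with gradients bounded in $L^p$, such that as $j\to\infty$,
\[
\nabla(u_j-v_{j,k})\to0\ \text{ in }L^{p-1}(U_k),\qquad u_j-v_{j,k}\to0\ \text{ in measure on }U_k.
\]
On one of the balls, $u_j=0$. Passing from it through overlapping balls and using Poincar\'e's inequality, we find that the $v_{j,k}$ are bounded in $W^{1,p}(U_k)$.

Take $0\leq\eta_k\in C_c^\infty(U_k)$ with $\sum\eta_k=1$ on $B_1$. Testing with $\eta_kv_{j,k}$ gives
\[
c\sum_k\int\eta_k|\nabla v_{j,k}|^p\leq-\int_{B_1}\sum_kv_{j,k}A_j(x,\nabla v_{j,k})\cdot\nabla\eta_k.
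\]
By Sobolev's inequality, the fields $v_{j,k}A_j(x,\nabla v_{j,k})$ are bounded in $L^a$ for some $a>1$. On overlaps, their differences tend to $0$ in measure. As $\sum\nabla\eta_k=0$ on $B_1$, the right side tends to $0$. Hence $\int|\nabla u_j|^{p-1}\to0$, a contradiction.
\end{proof}

Flatness and the BMO condition enter through the following known approximation. It combines the interior and boundary estimates of \cite[Section 2]{Ph}; see \cite[Section 2]{AP} for all $p>1$. We put $N_0=10^4$.

\begin{lemma}\label{lip}
For every $\varepsilon>0$ there is $\delta_1=\delta_1(n,p,\Lambda,\varepsilon)\in(0,1/4)$ with the following property. Let $\Om$ be $(\delta_1,R_0)$-Reifenberg flat, $[A]_{R_0}\leq\delta_1$, $x\in\Om$ and $N_0r\leq R_0$. If $v$ is a homogeneous solution in $B_{N_0r}(x)$ with $\fint_{B_{N_0r}(x)}|\nabla v|^p\leq1$, there is a function $V$ on $B_{2r}(x)$ with
\[
\|\nabla V\|_{L^\infty}\leq C(n,p,\Lambda),\qquad\fint_{B_{2r}(x)}|\nabla v-\nabla V|^{p-1}\leq\varepsilon.
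\]
\end{lemma}

\begin{proposition}\label{local}
For every $\varepsilon>0$ there are $\delta_1,\tau>0$, depending only on $n,p,\Lambda,\varepsilon$, with the following property. Let $\Om$ be $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\leq\delta_1$. Let $x\in\Om$ and $B=B_{3N_0r}(x)$ with $3N_0r\leq R_0$. If a solution of \eqref{eq} satisfies
\[
\fint_B|\nabla u|^{p-1}\leq\lambda,\qquad\|\mu\|_B\leq\tau\lambda r^{n-1}
\]
for some $\lambda>0$, then there is a Lipschitz function $V$ on $B_{2r}(x)$ with
\[
\|\nabla V\|_{L^\infty}^{p-1}\leq C(n,p,\Lambda)\lambda,\qquad\fint_{B_{2r}(x)}|\nabla u-\nabla V|^{p-1}\leq\varepsilon\lambda.
\]
\end{proposition}

\begin{proof}
If $u\in W_0^{1,p}(\Om)$, rescale $B$ to $B_6$, apply Theorem \ref{comp}, and apply Lemma \ref{lip} to the resulting $v$. If $u$ is a renormalized solution, apply this to $T_k(u)$ with $k$ large, using \eqref{trunc} and halving $\tau$.
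\end{proof}

\section{Good-$\lambda$ type bounds with cancellation}\label{s4}

We use the covering lemma of Mengesha and Phuc, in the form given in \cite[Lemma 3.1]{NP1}.

\begin{lemma}\label{vit}
Let $w\in\Ai$, and let $\Om$ be $(\delta,R_0)$-Reifenberg flat with $\delta<1/4$. Let finitely many balls $B_{r_0}(y_i)$, with $y_i\in\overline\Om$ and $r_0\leq R_0/4$, cover $\Om$. Suppose that $0<\varepsilon'<1$ and that measurable sets $E\subset F\subset\Om$ satisfy
\begin{description}
\item[1.] $w(E)<\varepsilon'w(B_{r_0}(y_i))$ for every $i$;
\item[2.] $w(E\cap B_r(x))<\varepsilon'w(B_r(x))$ whenever $x\in\Om$, $r\leq2r_0$ and $B_r(x)\cap\Om\not\subset F$.
\end{description}
Then $w(E)\leq C_5\varepsilon'w(F)$, where $C_5=C_5(n,[w]_{\Ai})\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{good}]
Let $E$ and $F$ be the sets on the left and right of the asserted inequality. Put $\varepsilon'=\varepsilon/C_5$, $R=\diam(\Om)$ and $r_0=\min\{R_0,R\}/(6N_0)$, and cover $\Om$ by finitely many balls $B_{r_0}(y_i)$ with $y_i\in\Om$. We check the two conditions of Lemma \ref{vit}.

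\medskip
\noindent\textbf{1.} We may assume that there is a point $x_0\in E$. Then $\|\mu\|_{B_{2R}(x_0)}\leq\delta_2\lambda(2R)^{n-1}$. Lemma \ref{global} and the weak type $(1,1)$ bound for $\M$ give
\[
|E|\leq\frac C\lambda\int_\Om|\nabla u|^{p-1}\leq C\delta_2R^n.
\]
Since $w$ belongs to $\Ai$ and is therefore doubling,
\[
w(E)\leq C\delta_2^\nu\,w(B_R(y_i))\leq C\delta_2^\nu\,w(B_{r_0}(y_i)),
\]
where $C$ depends also on $[w]_{\Ai}$ and $R/R_0$. The first condition follows for small $\delta_2$.

\medskip
\noindent\textbf{2.} Let $x\in\Om$ and $r\leq2r_0$. Suppose that $B_r(x)$ contains a point $x_1\in\Om\setminus F$ and, as we may assume, a point $x_2\in E$. For $B=B_{3N_0r}(x)$, these two points give
\[
\fint_B|\nabla u|^{p-1}\leq2^n\lambda,\qquad\|\mu\|_B\leq C(n)\delta_2\lambda r^{n-1}.
\]
Let $\eta>0$. If $\delta_1$ and $\delta_2$ are small in terms of $n,p,\Lambda,\eta$, Proposition \ref{local} provides $V$ with
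\[
\|\nabla V\|^{p-1}_{L^\infty(B_{2r}(x))}\leq C_6\lambda,\qquad\fint_{B_{2r}(x)}|\nabla u-\nabla V|^{p-1}\leq\eta\lambda,
\]
where $C_6=C_6(n,p,\Lambda)$. Because $x_1\notin F$, we have on $B_r(x)$
\[
\M(|\nabla u|^{p-1})\leq\max\big\{3^n\lambda,\ \M(\chi_{B_{2r}(x)}|\nabla u|^{p-1})\big\}.
\]
With $\Lambda_0=\max\{3^n,2^p(C_6+1)\}$, it follows that
\[
|E\cap B_r(x)|\leq\big|\{\M(\chi_{B_{2r}(x)}|\nabla u-\nabla V|^{p-1})>\lambda\}\big|\leq C\eta|B_r(x)|.
\]
The second condition follows on choosing $\eta$ small in terms of $n,\varepsilon'$ and $[w]_{\Ai}$. Lemma \ref{vit} now gives $w(E)\leq\varepsilon w(F)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{two}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathcal U=\M(|\nabla u|^{p-1})$, $\mathcal M=\Ms(\mu)$ and $\Psi(t)=\Phi(t^{1/(p-1)})$, with $\Psi(\infty)=\sup\Psi$. All level sets are taken in $\Om$. For $J=(\lambda,\infty]$, Theorem \ref{good} gives
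\[
w(\{\mathcal U/\Lambda_0\in J\})\leq\varepsilon\,w(\{\mathcal U\in J\})+w(\{\mathcal M/\delta_2\in J\}).
\]
By monotone limits, the same holds for $J=\{\Psi>t\}$ with any $t>0$. Integrating over $t\in(0,T)$, we get
\[
\int_\Om\min\{T,\Psi(\mathcal U/\Lambda_0)\}\,w\leq\varepsilon\int_\Om\min\{T,\Psi(\mathcal U)\}\,w+\int_\Om\Psi(\mathcal M/\delta_2)\,w.
\]
The growth condition on $\Phi$ gives $\Psi(\mathcal U)\leq C_7\Psi(\mathcal U/\Lambda_0)$, with $C_7=C_7(n,p,\Lambda,c)\geq1$. Choose $\varepsilon=1/(2C_7)$, which fixes $\delta=\delta_1$ and $\delta_2$. The first term on the right is finite and can be absorbed. Letting $T\to\infty$ and using the growth condition again, we obtain
\[
\int_\Om\Psi(\mathcal U)\,w\leq C\int_\Om\Psi(\mathcal M)\,w.
\]
Since $|\nabla u|^{p-1}\leq\mathcal U$ a.e., the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The upper bound is Theorem \ref{main}. By \eqref{divF} and Muckenhoupt's theorem in $L^{q/q_*}_w$,
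\[
\int_\Om[\Ms(\dv F)]^{\frac q{p-1}}w\leq C\int_{\RR^n}\M(\chi_\Om|F|^{s'})^{q/q_*}w\leq C\int_\Om|F|^{\frac q{p-1}}w.
\]
With $F=-A(x,\nabla u)$, this is the lower bound. The last assertion follows from the same inequality, \eqref{less}, and the subadditivity of $\Ms$.
\end{proof}

\section{Restrictions on the exponent $\alpha$}\label{s6}

\begin{proof}[Proof of Theorem \ref{sharp}]
We bound $\Ms$ only by the middle term of \eqref{less}, which is nonincreasing in $\alpha$. So we may assume that $\alpha<1$. That term is at most $\int|x-y|^{1-n-\alpha}d_\Om(y)^\alpha d|\mu|(y)$, and hence
\begin{equation}\label{up}
\int_\Om\Ms(\mu)\,dx\leq C\int_\Om d_\Om^\alpha\,d|\mu|.
\end{equation}

\noindent\textbf{1. The operator.} Let $\Om=B_1(e_n)$ and $b=\frac{n-p}{p-1}\geq0$. For $2/3<a<1$ put
\[
A(\xi)=\frac1p\nabla_\xi\big(|\xi|-a\xi_n\big)^p.
\]
This field is positively homogeneous of degree $p-1$, and its Jacobian is positive definite on the unit sphere. So \eqref{c1}--\eqref{c2} hold with $\Lambda=\Lambda(n,p,a)$.

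Let $N$ be the Minkowski functional of the ball $B_1(ae_n)$. For $x\neq0$, the vector $e=x/N(x)-ae_n$ has length one and $\nabla N=e/(1+a\,e\cdot e_n)$. It follows that $A(-\nabla N)=-x/N$. If $\phi'(\rho)=-\rho^{-b-1}$, then $A(\nabla\phi(N))=-x/N^n$, which is divergence free. Thus $\phi(N)$ solves the homogeneous equation away from the origin.

\medskip
\noindent\textbf{2. Propagation of lower bounds.} Let $D_r=B_r(2re_n)$ and $L=\frac{2-a}{1-a}>4$. Let $u\geq0$ be a supersolution in $\Om$ with $u\geq m$ on $D_r$, where $Lr\leq1$. Consider the balls
\[
W_\rho=\{x:N(x-(2-a)re_n)<\rho\}=B_\rho\big(((2-a)r+a\rho)e_n\big).
\]
We have $W_r=D_r$, $W_{Lr}=B_{Lr}(Lre_n)\subset\Om$ and $D_{Lr/4}\subset W_{Lr/2}$. The comparison principle in $W_{Lr}\setminus\overline W_r$ gives, on $D_{Lr/4}$,
\[
u\geq m\,\frac{\int_{L/2}^L\rho^{-b-1}d\rho}{\int_1^L\rho^{-b-1}d\rho}\geq m\,\frac{L^{-b}\log2}{\log L}\geq m\,(L/4)^{-b-\frac\alpha{2(p-1)}}.
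\]
The last inequality holds once $a$ is close enough to $1$, and we fix such an $a$.

\medskip
\noindent\textbf{3. The data.} Let $\epsilon=\frac12(L/4)^{-j}$ and $\mu_j=\epsilon^{-n}\chi_{B_\epsilon(\epsilon e_n)}$. Let $u_0>0$ be the solution in $\Om$ with datum $1$. By comparison, $u_j(x)\geq\epsilon^{-b}u_0(x/\epsilon)$ in $B_\epsilon(\epsilon e_n)$, and so $u_j\geq c\epsilon^{-b}$ on $D_{\epsilon/2}$. Applying Step 2 $j$ times gives
\[
u_j\geq c\,\epsilon^{\frac\alpha{2(p-1)}}\qquad\text{on }D_{1/4}.
\]
Integrating along vertical segments from $D_{1/4}$ up to $\partial\Om$, we get the same lower bound for $\int_{\Om\cap\{x_n>1/4\}}|\nabla u_j|$. Outside $B_{2\epsilon}$, the function $u_j$ solves the homogeneous equation with zero boundary values. By the interior and boundary reverse H\"older inequalities \cite[Lemmas 2.1 and 2.4]{NP1}, the last integral is at most $C(\int_\Om|\nabla u_j|^{p-1})^{1/(p-1)}$ for large $j$. Hence $\int_\Om|\nabla u_j|^{p-1}\geq c\epsilon^{\alpha/2}$, whereas \eqref{up} gives $\int_\Om\Ms(\mu_j)\leq C\epsilon^\alpha$. This proves the first assertion.

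\medskip
\noindent\textbf{4. The $p$-Laplacian.} Let $\alpha>p-1$ and $\Om=B_1$. For small $\epsilon$ set
\[
u=(2+x_1)\min\{1,(1-|x|)/\epsilon\},\qquad\mu=-\Delta_pu.
\]
In $B_{1-\epsilon}$ the function $u$ is affine with $|\nabla u|=1$, so $\int_\Om|\nabla u|^{p-1}\geq c$. In the remaining layer, $|\nabla u|$ is comparable to $1/\epsilon$ and $|\nabla^2u|\leq C/\epsilon$. Thus $\mu$ is a measure carried by $\{d_\Om\leq\epsilon\}$, and $|\mu|(\Om)\leq C\epsilon^{1-p}$. By \eqref{up}, $\int_\Om\Ms(\mu)\leq C\epsilon^{\alpha+1-p}$, which tends to $0$ with $\epsilon$.
\end{proof}

\end{document}
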